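\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\cc{\mathbb{C}}
\def\F{\mathbb{F}_n}
\def\AA{\mathfrak A}
\def\A{\mathcal A}
\def\B{\mathcal B}
\def\E{\mathcal E}
\def\H{\mathcal H}
\def\LL{\mathcal L}
\def\M{\mathcal M}
\def\N{\mathcal N}
\def\R{\mathcal R}
\def\U{\mathcal U}
\def\W{\mathcal W}
\def\op{\mathrm{op}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}
\title{On Burnside's Theorem for Algebras Containing a Standard Finite von Neumann Subalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\M$ be a finite von Neumann algebra and $\A$ be a subalgebra of $\M$. We prove that if $\A$ has no nontrivial invariant projection in the ultrapower $\M^\omega$, then $\A$ and $\M'$ generate a strongly dense algebra. We then solve the transitive algebra problem affirmatively for all subalgebras of $M_k(\cc\F)$: transitivity, density, and irreducibility in some representation of $\F$ of each large dimension are equivalent. Density also holds for any two noncommuting elements of $\cc\F$, and for free pairs of operators under mild assumptions. A question of Fang, Hadwin and Ravichandran and a question of Radjavi and Rosenthal are answered.
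\end{abstract}

\vskip1cm
\centerline{\Large\bf Introduction}
\bigskip

A unital algebra of operators on a complex Hilbert space $\H$ is \emph{transitive} if $\{0\}$ and $\H$ are its only closed invariant subspaces. In finite dimensions, Burnside's theorem says that such an algebra is $\B(\H)$. The \emph{transitive algebra problem}, which goes back to Kadison~\cite{Ka} and was formulated by Arveson~\cite{Ar}, asks whether it is strongly dense in general. Arveson showed that it is when the algebra contains a MASA.

Fang, Hadwin and Ravichandran~\cite{FHR} proposed the following testing ground. For a subalgebra $\A$ of a finite von Neumann algebra $\M$, let $\AA(\A)$ be the algebra on $L^2(\M,\tau)$ generated by $\A$ and $\M'$. Its invariant subspaces correspond to the projections of $\M$ that are invariant under $\A$. They proved that a $2$-fold transitive algebra containing $\M'$ is strongly dense, and they examined a number of examples in free products.

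Transitivity alone is now known to be insufficient. The recent preprint~\cite{O1} constructs an operator $T$ in the hyperfinite $II_1$ factor with no nontrivial invariant projection in that factor, so that $\AA(\cc[T])$ is transitive and not dense; see also~\cite{O2}. Two questions remain. What form of Burnside's theorem is true in every finite von Neumann algebra? And does the original form hold for the polynomial algebras in free products where~\cite{FHR} began the search? We answer both.

In section 2, we prove that a transitive algebra which contains $\M'$ and is not dense has almost invariant subspaces, uniformly over its unit ball. Consequently, \emph{if $\A$ has no nontrivial invariant projection in $\M^\omega$, then $\AA(\A)$ is strongly dense.} No assumption on $2$-fold transitivity is needed. Fang and Hadwin~\cite{F-H} found invariant projections in $\M^\omega$ for a single operator. Our result gives one for the whole commutant in $\M$ of any nonscalar affiliated operator.

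The main result of the paper is in section 5. Let $\M=M_k(\LL\F)$, and let $\A$ be any subalgebra of $M_k(\cc\F)$, where $\F$ is the free group on $n\geq2$ generators. We prove that the following conditions are equivalent:
\begin{enumerate}
\item $\AA(\A)$ is transitive;
\item $\A$ has no nontrivial invariant projection in $\M^\omega$;
\item $\AA(\A)$ is strongly dense;
\item for every large $N$, some $N$-dimensional representation of $\F$ maps $\A$ onto $M_{kN}(\cc)$.
\end{enumerate}
The first three conditions are also equivalent for subalgebras of group algebras of virtually free groups, and of algebraic free products of matrix algebras. For $k=1$ they hold exactly when $\A$ is noncommutative. Thus \emph{any two noncommuting elements of $\cc\F$, together with the right regular representation, generate a strongly dense subalgebra of $\B(\ell^2\F)$.}

In section 4, we treat free operators which need not be polynomials. We show that two $*$-free operators, one without eigenvalues and the other nonscalar, generate a dense algebra together with the commutant of the free product. The corresponding result in~\cite[Corollary 4.2]{FHR} requires a diffuse selfadjoint subalgebra. Ours does not, but it assumes that the free factors are Connes embeddable. We also show that the algebra $\AA_2$, left undecided in~\cite{FHR}, is transitive and dense.

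Sections 4 and 5 rest on a principle proved in section 3: an invariant projection must survive every first order motion of the free generators. Its proof is an orbital version, in the sense of~\cite{HMU}, of Jung's rank theorem for free entropy dimension~\cite{Ju}; compare also~\cite{C-S}. Section 1 contains two preliminary lemmas. In section 6, we deduce from~\cite{O1} that a transitive algebra generated by normal operators need not be dense. This answers a question of Radjavi and Rosenthal~\cite{R-R} which is repeated in~\cite{FHR}.

We refer to~\cite{VDN} for free probability, to~\cite{Lu} for affiliated operators and dimension theory, and to~\cite{Ro} for polynomial identities.

\section{On affiliated operators}

Every finite von Neumann algebra $\M$ below carries a faithful normal tracial state $\tau$. Subalgebras are unital, and $\omega$ is a free ultrafilter on $\mathbb N$. We write $\widetilde\M$ for the $*$-algebra of closed densely defined operators affiliated with $\M$, and $R(x)$ for the range projection of $x$. An element of $\widetilde\M$ is injective if and only if it has dense range, and then it is invertible in $\widetilde\M$. In particular, if $x$ has no eigenvalues, neither does $x^*$. A projection $P$ is \emph{invariant} under $x$ if $(1-P)xP=0$.

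\begin{Lemma}\label{field}
Let $\AA\supseteq\M'$ be transitive and not strongly dense. There is a field $\cc\subsetneq K\subseteq\widetilde\M$ such that the graph of each element of $K$ is invariant under $T\oplus T$ for all $T\in\AA$.
\end{Lemma}
\begin{proof}
By~\cite[Theorem 3.1]{FHR}, $\AA$ is not $2$-fold transitive. By~\cite[Proposition 1.2]{FHR}, some nonscalar closed densely defined operator $S$ has an invariant graph. It is affiliated with $\M$ because $\M'\subseteq\AA$. The elements of $\widetilde\M$ with invariant graph form a subalgebra. A nonzero member has invariant kernel, so it is injective, and its inverse is again a member. Take $K=\cc(S)$.
\end{proof}

For a finite von Neumann algebra $\N$, let $\U=\U_\N$ be the algebra of operators affiliated with $\N\bar\otimes\N^{\op}$. It is an $\widetilde\N$-bimodule under $x\zeta y=(x\otimes y^{\op})\zeta$, and these actions commute with right multiplication by $\U$. Matrix multiplication then makes $M_k(\U)$ an $M_k(\widetilde\N)$-bimodule. As a right $\U$-module it is $\U^{k^2}$.

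Images of matrices over $\U$, and solution sets of arbitrary systems of homogeneous linear equations, have the form $e\,\U^r$ for a projection $e\in M_r(\N\bar\otimes\N^{\op})$. The \emph{dimension} of this module is the trace of $e$, normalized so that $\dim\U=1$. The rank--nullity formula holds, and a proper inclusion of such modules strictly increases the dimension.

The next lemma uses a Rokhlin tower, as in the theory of rank functions~\cite{El}.

\begin{Lemma}\label{ad}
If $x\in M_k(\N)$ has no eigenvalues, then $Z\mapsto[Z,x]$ is a bijection of $M_k(\U)$.
\end{Lemma}
\begin{proof}
We must show that $x\otimes1-1\otimes x^{\op}$ is injective. So we may assume that $k=1$ and, after enlarging $\N$, that $\N$ is a $II_1$ factor. Call a projection $e$ \emph{$r$-independent} if $\sum_{j<r}x^jc_j=0$ with $c_j\in e\widetilde\N$ forces all $c_j=0$.

We first show that nonzero $r$-independent projections exist for every $r$. This is clear for $r=1$. Suppose $e\neq0$ is $r$-independent. For $f\leq e$, let $v(f)$ be the projection generating the right ideal $\sum_{j<r}x^jf\widetilde\N$. If $(1-v(f))x^rf\neq0$ for some $f$, its right support is $(r+1)$-independent. Otherwise $x^re=\sum_{j<r}x^jc_j$ with $c_j\in e\widetilde\N e$, and uniqueness of the coefficients gives $c_jf\in f\widetilde\N$ for every $f\leq e$. Then each $c_j$ is a scalar multiple of $e$. So a nonzero polynomial in $x$ annihilates $e$, which is impossible.

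Put $\hat e=\bigvee_{j\geq0}R(x^je)$, and choose $e$ maximal subject to $\tau(\hat e)\geq r\tau(e)$. Suppose $q=1-\hat e\neq0$. Since $qx=qxq$, each $qxq-\lambda q$ has dense range in $q$. So $qxq$ has no eigenvalues, and it has a nonzero $r$-independent projection $f\leq q$. Then $e+f$ contradicts maximality. Hence $\hat e=1$ and $\tau(e)\leq1/r$.

If $[Z,x]=0$ and $Ze=0$, then $Zx^je=x^jZe=0$ for all $j$, so $Z=0$. Thus the kernel embeds in $(1\otimes e^{\op})\U$ and has dimension at most $1/r$, for every $r$.
\end{proof}

\section{From non-density to almost invariant subspaces}

\begin{Theorem}\label{almost}
Let $\M$ be a finite von Neumann algebra acting on $\H$, and let $\AA\supseteq\M'$ be a transitive algebra. Then $\AA$ fails to be strongly dense if and only if, for every $\varepsilon>0$, there are projections $P\leq Q$ in $\M$ such that
\[
\tfrac13\leq\tau(P)\leq\tau(Q)\leq\tfrac23,\qquad \tau(Q-P)\leq\varepsilon,
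\]
and $\|(1-Q)TP\|\leq\varepsilon\|T\|$ for all $T$ in the strong closure of $\AA$.
\end{Theorem}

We use the singular numbers $\mu_t(f)=\inf\{s:\tau(1_{(s,\infty)}(|f|))\leq t\}$. By~\cite{F-K}, they satisfy $\mu_{s+t}(fg)\leq\mu_s(f)\mu_t(g)$ and $\mu_{s+t}(f+g)\leq\mu_s(f)+\mu_t(g)$.

\begin{Lemma}\label{spread}
If $\cc\subsetneq K\subseteq\widetilde\M$ is a field, then $\mu_{1/3}(f)/\mu_{2/3}(f)$ is unbounded on $K\setminus\{0\}$.
\end{Lemma}
\begin{proof}
Suppose the ratio is at most $C$, and put $\nu(f)=C^2\mu_{2/3}(f)$. This is positive for $f\neq0$, since $f$ is injective. Moreover
\[
\nu(\lambda f)=|\lambda|\nu(f),\qquad \nu(fg)\leq\nu(f)\nu(g),\qquad \nu(f+g)\leq C(\nu(f)+\nu(g)).
\]
By the Aoki--Rolewicz theorem, for some $p>0$ the function $\inf\{\sum\nu(f_i)^p:f=\sum f_i\}$ is a $p$-norm equivalent to $\nu^p$. It is submultiplicative. \.Zelazko~\cite{Ze} proved that a commutative unital complete $p$-normed complex algebra has a character. Applying this to the completion of $K$ gives $K=\cc$, a contradiction.
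\end{proof}

\begin{proof}[Proof of Theorem~\ref{almost}]
For $\varepsilon<1$ the estimate cannot hold on all of $\B(\H)$, so it rules out density. Conversely, assume that $\AA$ is not dense. We may assume that it is strongly closed and that $\varepsilon<1$. Fix an integer $m>1/\varepsilon$. By Lemmas~\ref{field} and~\ref{spread}, there is $f\in\widetilde\M$ with invariant graph such that $\mu_{1/3}(f)>\varepsilon^{-m}\mu_{2/3}(f)>0$. For $0\leq j\leq m$ put
\[
r_j=\varepsilon^{-j}\mu_{2/3}(f),\qquad P_j=1_{[0,r_j]}(|f|).
\]
All the $P_j$ have trace between $1/3$ and $2/3$, so $\tau(P_{j+1}-P_j)\leq\varepsilon$ for some $j$. If $\xi\in P_j\H$ and $T\in\AA$, then $T\xi$ is in the domain of $f$, and
\[
r_{j+1}\|(1-P_{j+1})T\xi\|\leq\|fT\xi\|=\|Tf\xi\|\leq r_j\|T\|\|\xi\|.
\]
Take $P=P_j$ and $Q=P_{j+1}$.
\end{proof}

For bounded $f$, spectral projections of $|f^m|$ were used to find hyperinvariant subspaces in~\cite{Dy,H-S}. Here $f$ may be unbounded, and Lemma~\ref{spread} supplies a suitable rational function of it.

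\begin{Corollary}\label{ultra}
If a subalgebra $\A\subseteq\M$ has no nontrivial invariant projection in $\M^\omega$, then $\AA(\A)$ is strongly dense.
\end{Corollary}
\begin{proof}
The algebra $\AA(\A)$ is transitive. If it is not dense, Theorem~\ref{almost} gives $\|(1-P)aP\|_2\leq(\varepsilon+\sqrt\varepsilon)\|a\|$ for all $a\in\A$. Letting $\varepsilon\to0$ produces an invariant projection in $\M^\omega$ with trace in $[1/3,2/3]$.
\end{proof}

\begin{Corollary}
\begin{enumerate}
\item If $S\in\widetilde\M$ is not a scalar, some nontrivial projection of $\M^\omega$ is invariant under every element of $\M$ that commutes with $S$.
\item If $\M$ is a tracial ultraproduct along $\omega$, $\A\subseteq\M$ is countably generated, and $\AA(\A)$ is transitive, then $\AA(\A)$ is strongly dense.
\end{enumerate}
\end{Corollary}
\begin{proof}
For 1, let $\A$ be the commutant of $S$ in $\M$. Then $\AA(\A)$ preserves the graph of $S$, so it is not dense, and Corollary~\ref{ultra} applies. For 2, a diagonal argument turns the almost invariant projections of Theorem~\ref{almost} into an invariant projection of $\M$ itself.
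\end{proof}

\section{On invariant projections in free products}

Let $X_1,\dots,X_m$ be free finite tuples of selfadjoint elements of $\N$. Put $X=(X_1,\dots,X_m)$, and let $\R$ be the algebra generated by $X$. It is the algebraic free product of the algebras generated by the $X_i$. Hence each $\zeta=(\zeta_1,\dots,\zeta_m)\in\U^m$ determines a derivation $\partial_\zeta:\R\to\U$ with
\[
\partial_\zeta y=[\zeta_i,y]\qquad(y\in X_i).
\]
Derivations are applied to matrices entrywise.

Call a finite selfadjoint tuple $Y$ in $\N$ \emph{typical} if, along some sequence $N\to\infty$, there are
\begin{enumerate}
\item uniformly bounded Hermitian $N\times N$ tuples $X_i^{(N)}$,
\item sets $\Omega_N\subseteq U(N)^m$ of outer Haar measure at least $1/N$,
\item uniformly bounded Hermitian tuples $Y(U)$ for $U\in\Omega_N$,
\end{enumerate}
such that $(X(U),Y(U))$ converges in distribution to $(X,Y)$, uniformly on $\Omega_N$. Here $X(U)=(U_iX_i^{(N)}U_i^*)_i$. A projection in $M_k(\N)$ is \emph{typical} if the real and imaginary parts of its entries form a typical tuple.

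Suppose that $x\in M_k(\R)$ has no eigenvalues and that $\partial:\R\to\U$ is a derivation. By Lemma~\ref{ad} there is a unique $Z_\partial\in M_k(\U)$ with $\partial x=[Z_\partial,x]$. Define
\begin{equation}\label{theta}
\Theta_\partial(a)=\partial a-[Z_\partial,a]\qquad(a\in M_k(\R)).
\end{equation}

\begin{Theorem}\label{stable}
Let $\A\subseteq M_k(\R)$ be a subalgebra containing an element $x$ without eigenvalues. If $P\in M_k(\N)$ is a typical projection invariant under $\A$, then
\[
(1-P)\,\Theta_{\partial_\zeta}(a)\,P=0\qquad(a\in\A,\ \zeta\in\U^m).
\]
\end{Theorem}

We need two lemmas. The first shows that the theorem applies to ultrapowers.

\begin{Lemma}\label{typical}
Let $\M=\M_1*\dots*\M_m$ with each $\M_i$ Connes embeddable, and let $X_i\subseteq\M_i$. Then every finite selfadjoint tuple in $\N=\M^\omega$ is typical.
\end{Lemma}
\begin{proof}
Let $Y$ be such a tuple. Choose countable selfadjoint families $G_i\supseteq X_i$ in $\M_i$ whose union generates a von Neumann algebra containing a representing sequence of $Y$. Take matrix models for each $G_i$ and conjugate them by independent Haar unitaries. By asymptotic freeness~\cite{Vo}, their joint distribution converges in probability to that of $(G_1,\dots,G_m)$. The joint distribution of $(X,Y)$ is a limit of distributions in which each $Y_j$ is replaced by a selfadjoint polynomial in the $G_i$, truncated at $\pm\|Y_j\|$. Evaluate these functions on the models and use a diagonal argument.
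\end{proof}

\begin{Lemma}\label{count}
Let $Y=(Y_1,\dots,Y_l)$ be typical. Let $\E$ be the module of all $(\zeta,\eta)\in\U^{m+l}$ such that $\partial_\zeta$ extends to a derivation of the algebra generated by $X$ and $Y$, with $Y_j\mapsto\eta_j$. Then $\dim\E\geq m$.
\end{Lemma}
\begin{proof}
For each selfadjoint polynomial $f$ with $f(X,Y)=0$, the Leibniz rule gives a linear equation $D_f(\zeta,\eta)=0$. Its coefficients are fixed polynomial tensors evaluated at $(X,Y)$. These equations define $\E$. Suppose $\dim\E<m$. We can then choose $D=(D_{f_1},\dots,D_{f_s})$, numbers $\kappa<\kappa'<m$, and $\sigma>0$ such that the spectral projection of $|D|$ for $[0,\sigma]$ has dimension less than $\kappa$.

Let $\Gamma_N=\{(U,Y(U)):U\in\Omega_N\}$, with the metric given by the normalized Hilbert--Schmidt norm $\|\cdot\|_2$. The letter $C$ will denote constants independent of $N$ and of the parameters $r,\theta$ below.

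For $w=(U,Y(U))$, evaluating the coefficients of $D$ at $(X(U),Y(U))$ gives a real linear map $D_w$. Its domain consists of $m$ skew-Hermitian and $l$ Hermitian matrices, and its values are $s$-tuples of Hermitian matrices. The moments of $D_w^*D_w$, divided by $N^2$, converge to those of $D^*D$ uniformly in $w$. So, for large $N$, the spectral subspace $K_w$ of $|D_w|$ for $[0,\sigma]$ has real dimension at most $\kappa N^2$. Every vector $v$ can be written as
\[
v=v_0+G_wD_wv,
\]
where $v_0$ is its orthogonal projection on $K_w$ and $\|G_w\|\leq1/\sigma$.

Fix $0<r,\theta<1$, and let $w'\in\Gamma_N$ be within distance $r$ of $w$. Write $w'=((e^{\zeta_i}U_i)_i,Y(U)+\eta)$ with $\zeta_i$ skew-Hermitian and $\|\zeta_i\|\leq\pi$. Then $v=(\zeta,\eta)$ satisfies $\|v\|_2\leq2r$, and $w'$ is a $1$-Lipschitz function of $v$. Both points satisfy the relations $f_1,\dots,f_s$ up to $o(1)$. Hence Taylor's formula gives, for large $N$,
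\[
\|D_wv\|_1\leq C\|v\|_2^2+o(1)\leq Cr^2.
\]
Separate the eigenvalues of $D_wv/r$ at modulus $1$. This gives $D_wv/r=y'+y''$, where $\|y'\|_2\leq C\sqrt r$, $\|y''\|_2\leq C$, and each component of $y''$ has rank at most $CrN$.

The vectors $v_0/r$ have a $\theta/8$-net of size $(C/\theta)^{\kappa N^2}$. The vectors $G_wy''$ have a $\theta/8$-net of size $(C/\theta)^{CrN^2}$. To see the latter, write each component of $y''$ as $V\Lambda V^*$, with $V$ an isometry having at most $CrN$ columns and $\Lambda$ diagonal. Then take volumetric nets for $V$ in operator norm and for $\Lambda$ in $\|\cdot\|_2$. Finally, $\|G_wy'\|_2\leq\theta/4$ if $r$ is small compared with $\theta^2$.

Choose first $\theta$ and then $r_0$ sufficiently small. We have shown that, for each fixed $r\leq r_0$ and all large $N$, any subset of $\Gamma_N$ of diameter at most $r$ is a union of at most $\theta^{-\kappa'N^2}$ sets of diameter at most $\theta r$.

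The whole of $\Gamma_N$ is covered by $C_0^{N^2}$ sets of diameter at most $r_0$. A subset of $U(N)^m$ of diameter $\delta$ has measure at most $(C\delta)^{mN^2}$; see~\cite{Sz}. After $j$ subdivisions we obtain
\[
1/N\leq\bigl(C_1\theta^{j(m-\kappa')}\bigr)^{N^2}\qquad\text{for all large }N,
\]
with $C_1$ independent of $j$. This is false when $j$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Put $\W=(1-P)M_k(\U)P$. For $a\in\A$ define $d_a:\W\to\W$ by $d_aZ=(1-P)[Z,a]P$. Invariance of $P$ gives
\begin{equation}\label{corner}
(1-P)[Z,a]P=d_a\bigl((1-P)ZP\bigr)\qquad(Z\in M_k(\U)).
\end{equation}
By Lemma~\ref{ad}, $d_x$ is onto. Counting dimensions shows that it is bijective.

Let $Y$ consist of the real and imaginary parts of the entries of $P$. Let $\partial$ be a derivation of the algebra generated by $X$ and $Y$. Differentiating $P^2=P$ shows that $\partial P$ has zero diagonal corners with respect to $P$. Differentiating $(1-P)aP=0$ gives
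\begin{equation}\label{diff}
(1-P)(\partial a)P=d_aZ,\qquad\text{where } Z=(1-P)(\partial P)P.
\end{equation}
If $\partial$ vanishes on $\R$, taking $a=x$ gives $Z=0$. The same argument for $x^*$ and $1-P$ kills the other corner, so $\partial P=0$.

Thus the map $\E\to\U^m$, $(\zeta,\eta)\mapsto\zeta$, is injective. By Lemma~\ref{count} it is onto. So every $\partial_\zeta$ has an extension, and~\eqref{diff} holds for it. Taking $a=x$ and using~\eqref{corner}, we get $Z=(1-P)Z_{\partial_\zeta}P$. Now~\eqref{corner} and~\eqref{diff} give the conclusion for every $a\in\A$.
\end{proof}

\section{Non-selfadjoint algebras related to free pairs of operators}

\begin{Theorem}\label{pair}
Let $\M=\M_1*\M_2$, where $\M_1$ and $\M_2$ are Connes embeddable. Suppose $T_1\in\M_1$ has no eigenvalues and $T_2\in\M_2$ is not a scalar. Then $T_1$, $T_2$ and $\M'$ generate a strongly dense subalgebra of $\B(L^2(\M,\tau))$.
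\end{Theorem}
\begin{proof}
By Corollary~\ref{ultra}, it suffices to exclude a common invariant projection $P\neq0,1$ in $\M^\omega$. Let $X_i$ consist of the real and imaginary parts of $T_i$. Apply Theorem~\ref{stable} with $x=T_1$ and $\zeta=(0,1\otimes1)$. Since $\partial_\zeta T_1=0$, we have $Z_{\partial_\zeta}=0$, and so
\[
(1-P)\otimes(T_2P)^{\op}=(1-P)T_2\otimes P^{\op}.
\]
Hence $T_2P=\lambda P$ and $(1-P)T_2=\lambda(1-P)$ for some $\lambda\in\cc$. The operator $V=T_2-\lambda$ therefore satisfies $V=PV(1-P)$. It follows that $V(T_1-\tau(T_1))V=0$. But by freeness the $2$-norm of this product is $\|V\|_2^2\,\|T_1-\tau(T_1)\|_2\neq0$.
\end{proof}

Now let $\M=(M_2(\cc),\frac12Tr)*(M_2(\cc),\frac12Tr)$, with matrix units $E_{ij}$ and $F_{ij}$ in the two free factors. By~\cite[section 5]{FHR}, $E_{12}$ and $F_{12}$ have many common invariant projections. So the hypothesis on eigenvalues in Theorem~\ref{pair} cannot be omitted. The next result settles the case which that paper leaves open.

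\begin{Theorem}
The algebra $\AA_2$ generated by $E_{11}$, $E_{12}$, $F_{12}$ and $\M'$ is transitive and strongly dense in $\B(L^2(\M,\tau))$.
\end{Theorem}
\begin{proof}
Write $F=F_{12}$. Suppose $P\in\M^\omega$ is invariant under $E_{11},E_{12},F$, with $0<t=\tau(P)<1$. We derive a contradiction, and then Corollary~\ref{ultra} finishes the proof. We shall use that two free projections of trace $1/2$ have zero intersection.

The first step is as in~\cite[Proposition 5.16]{FHR}. With respect to the $E_{ij}$, we have $P=P_1\oplus P_2$ with $P_2\leq P_1$. The kernel and range projections of $F$ both equal $F_{11}$, and $E_{11}\wedge F_{11}=0$. So $E_{22}FE_{11}$ is injective on the range of $E_{11}$. It maps the range of $P_1$ into that of $P_2$. Therefore $P_1=P_2$, and $P$ commutes with all $E_{ij}$.

The operator $x=E_{12}+F$ has no eigenvalues. It is injective because $E_{11}\wedge F_{11}=0$. Trace preserving automorphisms of $\M$ carry $x$ to every $e^{i\theta}x$. So a nonzero eigenvalue would give infinitely many independent eigenspaces of the same positive trace.

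Apply Theorem~\ref{stable} to the algebra generated by the $E_{ij}$ and $F$. Use $\W$ and $d_a$ as in its proof, and take $\zeta=(0,\zeta_2)$ with $\zeta_2\in\W$ arbitrary. We obtain $Z\in\W$ which commutes with all $E_{ij}$ and satisfies $d_FZ=d_F\zeta_2$. The projection onto the module of elements of $\W$ commuting with the $E_{ij}$ is
\[
\bigl((1-P)\otimes P^{\op}\bigr)\cdot\tfrac12\sum_{i,j}E_{ij}\otimes E_{ji}^{\op},
\]
whose trace is $t(1-t)/4$. Hence the image of $d_F$ has dimension at most $t(1-t)/4$.

On the other hand, put $W=E_{11}-E_{22}$. The projections $F_{11}$ and $WF_{11}W$ are free. So $P\wedge F_{11}$ and $W(P\wedge F_{11})W$ are subprojections of $P$ with zero intersection, and $\tau(P\wedge F_{11})\leq t/2$. It follows that $e=P-R(FP)$ has trace at most $t/2$. Since $F^2=0$, we have $P=e+R(Fe)$. An element $Z\in\ker d_F$ satisfies $ZFe=(1-P)FZe$, so it is determined by $Ze$. Thus $\dim\ker d_F\leq t(1-t)/2$. Since $\dim\W=t(1-t)$, the image of $d_F$ has dimension at least $t(1-t)/2$. This is a contradiction.
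\end{proof}

\section{Non-selfadjoint algebras related to free groups}

Let $2\leq n<\infty$, and write $\LL=\LL\F$. Representations of $\F$ are not assumed to be unitary, and are applied to matrices entrywise.

\begin{Theorem}\label{main}
Let $\M$ be a von Neumann subalgebra of $M_k(\LL)$, and let $\A$ be a subalgebra of $\M\cap M_k(\cc\F)$. The following conditions are equivalent:
\begin{enumerate}
\item $\AA(\A)$ is transitive on $L^2(\M,\tau)$;
\item $\A$ has no nontrivial invariant projection in $\M^\omega$;
\item $\AA(\A)$ is strongly dense in $\B(L^2(\M,\tau))$.
\end{enumerate}
If $\M=M_k(\LL)$, they are also equivalent to:
\begin{enumerate}
\item[4.] for every sufficiently large $N$, there is an $N$-dimensional representation $\pi$ of $\F$ with $\pi(\A)=M_{kN}(\cc)$.
\end{enumerate}
\end{Theorem}

\begin{Theorem}\label{two}
If $a,b\in\cc\F$ and $ab\neq ba$, then $a$, $b$ and $\LL'$ generate a strongly dense subalgebra of $\B(\ell^2\F)$.
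\end{Theorem}

\begin{Corollary}
Let $\R$ be the group algebra of a countable virtually free group, or the algebraic free product of finitely many matrix algebras with their normalized traces. Let $\M$ be its tracial von Neumann completion. Then conditions 1--3 of Theorem~\ref{main} are equivalent for every subalgebra $\A\subseteq\R$.
\end{Corollary}
\begin{proof}
The algebra $M_d(\cc)$ is a twisted group algebra of $(\mathbb Z/d)^2$. So in both cases $\R$ is a twisted group algebra of a virtually free group, with its canonical trace. The twist is trivial on a free subgroup $F$ of finite index $k$, and $\R$ is a free right $\cc F$-module of rank $k$. Left multiplication gives a trace preserving $*$-embedding of $\R$ in $M_k(\cc F)\subseteq M_k(\cc\mathbb F_2)$.
\end{proof}

The hyperfinite $II_1$ factor embeds in $\LL$. So the example of~\cite{O1} shows that the polynomial hypothesis in Theorem~\ref{main} cannot be dropped.

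\subsection{Ranks and determinants}

Let $G$ be $\F$ or $\F\times\F$. For a matrix $J$ over $\cc G$, let $\rk J$ be its rank over the group von Neumann algebra. Let $\epsilon$ be the trivial representation. The word \emph{generic} means on a nonempty Zariski open subset of the relevant variety of representations. All these varieties are irreducible. We use the following known facts.

\begin{enumerate}
\item[(a)] The number $\rk J$ is an integer. This is due to Linnell~\cite{Li} for $\F$, and is proved in~\cite{J-L} for all locally indicable groups.

\item[(b)] If $\rho$ is a finite dimensional representation of $\F$, or an outer tensor product of two such representations, then
\[
\rank\rho(J)\leq\dim\rho\cdot\rk J.
\]
For $\rho=\epsilon$ this follows from~\cite{J-L,Ja}: since $G$ is residually torsion-free nilpotent, $\rk$ is the rank function of the universal division ring of fractions of $\cc G$. For unitary $\rho$, replace each $g$ in $J$ by $\rho(g)g$. This multiplies $\rk J$ by $\dim\rho$, and the previous case applies. The general case follows because $U(N)$ is Zariski dense in $GL_N(\cc)$.

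\item[(c)] There are unitary representations $\pi_N$ of $\F$, of dimension $N$, whose normalized characters converge to $\tau$~\cite{Vo}. Weak convergence of spectral measures gives $\liminf N^{-1}\rank\pi_N(J)\geq\rk J$. For $G=\F\times\F$ the same holds with $\pi_N\otimes\overline{\pi_N}$ and $N^{-2}$.

\item[(d)] By Amitsur's theorem~\cite{Ro}, $n$ generic $N\times N$ matrices generate a division algebra $\mathbb D_N$ of dimension $N^2$ over its center $K_N$. So, for $G=\F$, the generic rank of $\pi(J)$ in dimension $N$ is a multiple of $N$.

\item[(e)] A nonscalar $z\in M_k(\cc\F)$ has a nontrivial hyperinvariant projection, which necessarily lies in $W^*(z)$. If the Brown measure of $z$ is not a point mass, this is the theorem of Haagerup and Schultz~\cite{H-S}. If it is $\delta_\lambda$, the Fuglede--Kadison determinant of $z-\lambda$ vanishes. Sauer~\cite{Sa} proved that matrices over $\cc\F$ have positive Novikov--Shubin invariants, so the injective ones have positive determinant. Hence $\ker(z-\lambda)\neq0$.
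\end{enumerate}

Call $x\in M_k(\cc\F)$ \emph{good} if it is injective and $\epsilon(x)=0$. By (b), a good element has no eigenvalues. By (c) and (d), $\pi(x)$ is invertible for generic $\pi$ in each large dimension $N$. Comparing such a $\pi$ with the trivial representation of dimension $N$, we see that $\pi(x)$ and $\sigma(x)$ have disjoint spectra for a generic pair $\pi,\sigma$ in that dimension.

We apply section 3 with $X_i$ the real and imaginary parts of the $i$-th generator of $\F$. By Lemma~\ref{ad}, every derivation $\cc\F\to\U$ has the form $\partial_\zeta$.

Fix a good $x$. For a $\cc\F$-bimodule $E$, identify the derivations $\cc\F\to E$ with $E^n$ through their values on the generators. For $a\in M_k(\cc\F)$ define
\[
J_a^E:E^n\oplus M_k(E)\to M_k(E)^2,\qquad (\partial,Z)\mapsto(\partial x-[Z,x],\ \partial a-[Z,a]).
\]
These maps are all induced by one matrix $J_a$ over $\cc\F\otimes\cc\F^{\op}\cong\cc[\F\times\F]$. Suppose that $E=\U$, or that $E=\mathrm{Hom}(\sigma,\pi)$ where $\pi(x)$ and $\sigma(x)$ have disjoint spectra. Then $Z\mapsto[Z,x]$ is bijective, so~\eqref{theta} defines $\Theta_\partial$, and
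\begin{equation}\label{rank}
\rank J_a^E=k^2\dim E+\rank\bigl(\partial\mapsto\Theta_\partial(a)\bigr).
\end{equation}
For $E=\U$, the left side is $\rk J_a$.

\subsection{Polynomial identities}

\begin{Lemma}\label{good}
In the setting of Theorem~\ref{main}, suppose $\AA(\A)$ is transitive and $\A$ is infinite dimensional. Then $\A$ contains a good element and satisfies no polynomial identity.
\end{Lemma}
\begin{proof}
The ideal $\mathcal I=\A\cap\ker\epsilon$ is nonzero. By (a), choose $x\in\mathcal I$ of maximal rank. Let $p$ and $q$ be its kernel and range projections. For $y\in\mathcal I$, as $t\downarrow0$,
\[
\bigl(q+t^{-1/2}(1-q)\bigr)(x+ty)\bigl(1-p+t^{-1/2}p\bigr)\longrightarrow x+(1-q)yp
\]
in norm. Rank is lower semicontinuous, so maximality forces $(1-q)yp=0$.

If $x$ is not injective, then $p\neq0$ and $q\neq1$. The invariant projection $\bigvee_{y\in\mathcal I}R(yp)$ lies under $q$, so it is zero. The common kernel of $\mathcal I$ is then a nonzero invariant subspace, and hence $\mathcal I=0$. This contradiction shows that $x$ is good.

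The ranges of the elements of any nonzero ideal of $\A$ span a dense subspace, so $\A$ is prime. By (e), its center is $\cc$. By Posner's theorem~\cite{Ro}, a prime algebra with a polynomial identity, whose center is a field, is finite dimensional over that field.
\end{proof}

\begin{Lemma}\label{PI}
If $\A\subseteq M_k(\cc\F)$ contains a good element $x$ and satisfies no polynomial identity, then $\rk J_a>k^2$ for some $a\in\A$.
\end{Lemma}
\begin{proof}
Suppose not. Let $\pi,\sigma$ be finite dimensional representations such that $\pi(x)$ and $\sigma(x)$ have disjoint spectra. By (b) and~\eqref{rank}, $\Theta_\partial$ vanishes on $\A$ for every derivation $\partial:\cc\F\to\mathrm{Hom}(\sigma,\pi)$. This says that every representation
\[
\begin{pmatrix}\pi&\partial\\0&\sigma\end{pmatrix}
\]
becomes similar to $\pi\oplus\sigma$ when restricted to $\A$.

Fix $N$ such that a generic pair in dimension $N$ gives disjoint spectra. For any $r$, consider the variety of block upper triangular representations of $\F$ with $r$ diagonal blocks of size $N$. For a generic member, the images of $x$ in the diagonal blocks have pairwise disjoint spectra. By induction on $r$, its restriction to $\A$ is similar to a direct sum of representations of dimension $kN$. By the Amitsur--Levitzki theorem, the image of $\A$ satisfies the standard identity $s_{2kN}$. This is a closed condition, so it holds for every member of the variety.

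In particular it holds for every finite dimensional unipotent representation. These separate the elements of $\cc\F$, because the Magnus map $u_i\mapsto1+t_i$ embeds $\cc\F$ in the ring $\cc\langle\langle t_1,\dots,t_n\rangle\rangle$ of noncommutative power series. So $\A$ satisfies $s_{2kN}$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{Lemma}\label{none}
In the setting of Theorem~\ref{main}, suppose $\AA(\A)$ is transitive and $\A$ is infinite dimensional. Let $\N\supseteq\LL$, and let $\Phi:M_k(\N)\to M_k(\LL)$ be the trace preserving conditional expectation. If $P\in M_k(\N)$ is a typical projection invariant under $\A$ and $\Phi(P)\in\M$, then $P=0$ or $P=1$.
\end{Lemma}
\begin{proof}
By Lemmas~\ref{good} and~\ref{PI} and formula~\eqref{rank}, there are $a\in\A$ and $\partial:\cc\F\to\U_\LL$ with $\Theta=\Theta_\partial(a)\neq0$. Scaling $\partial$ on the right by an invertible element of $\U_\LL$, we may assume that the entries of $\Theta$ lie in $\LL\bar\otimes\LL^{\op}$. Theorem~\ref{stable} and the invariance of $P$ give
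\[
(1-P)\,b\,\Theta\,c\,P=0\qquad(b,c\in\A).
\]
Apply the conditional expectation in both tensor factors. We get $qb\Theta cp=0$, where $p,q\in\M$ are the supports of $\Phi(P)$ and $\Phi(1-P)$. If $P\neq0,1$, then $p$ and $q$ are nonzero. Transitivity gives $\bigvee_cR(cp)=\bigvee_bR(b^*q)=1$, and so $\Theta=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
``$2\Rightarrow3$'' is Corollary~\ref{ultra}, and ``$3\Rightarrow1$'' is clear.

``$1\Rightarrow2$''. Suppose first that $\A$ is infinite dimensional. A projection $P\in\M^\omega\subseteq M_k(\LL^\omega)$ is typical by Lemma~\ref{typical}. Also $\Phi(P)$ is the weak limit of a representing sequence, so it lies in $\M$. Thus Lemma~\ref{none} applies.

If $\A$ is finite dimensional, then it is a full matrix algebra, being prime. After a similarity in $\M$ it is selfadjoint. Its relative commutant is trivial, so $\A=\M$ and condition 2 holds.

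From now on let $\M=M_k(\LL)$.

``$1\Rightarrow4$''. Suppose that no representation of dimension $N$ maps $\A$ onto $M_{kN}(\cc)$. We claim that in every representation of dimension $N$, $\A$ has an invariant subspace of dimension between $N/3$ and $kN-N/3$.

The generic matrices send $\A$ into
\[
M_k(\mathbb D_N)\otimes_{K_N}\overline{K_N}\cong M_{kN}(\overline{K_N}),
\]
and its image does not span this algebra. By Burnside's theorem there is a nontrivial invariant subspace $V$. Identify subspaces with right ideals. Then the Galois group of $\overline{K_N}/K_N$ permutes the invariant subspaces. A fixed subspace comes from a right ideal of $M_k(\mathbb D_N)$, so its dimension is a multiple of $N$.

If $\dim V<N/3$, add conjugates of $V$ one at a time. The dimension eventually reaches $N$, in steps smaller than $N/3$, so it passes through $[N/3,2N/3]$. If $V$ has codimension less than $N/3$, use intersections instead. Finally, the existence of an invariant subspace of a given dimension is a closed condition on the representation, since Grassmannians are projective. This proves the claim.

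Suppose this happens for infinitely many $N$. Send the $i$-th generator of $\F$ to $U_i\Delta_NU_i^*$, where $\Delta_N$ is the diagonal matrix of the $N$-th roots of unity. For each $U\in U(N)^n$, choose an invariant projection $P(U)$ as in the claim. By asymptotic freeness, these representations converge in probability to the generators of $\LL$.

The joint distributions of the generators and the entries of $P(U)$ lie in a compact metric space. By the pigeonhole principle and a diagonal argument, they converge uniformly on sets of outer measure at least $1/N$, along a subsequence. The limit distribution defines a finite von Neumann algebra $\N\supseteq\LL$ and a typical invariant projection $P\in M_k(\N)$ with $\frac1{3k}\leq\tau(P)\leq1-\frac1{3k}$. Since $\M$ is a $II_1$ factor, condition 1 forces $\A$ to be infinite dimensional. So this contradicts Lemma~\ref{none}.

``$4\Rightarrow1$''. Since $\A$ has arbitrarily large matrix algebras as quotients, it satisfies no polynomial identity. Take $\pi$ as in condition 4 with $N>1$. Then $\pi(\A\cap\ker\epsilon)$ is a nonzero ideal of $M_{kN}(\cc)$, so $\pi(x)=1$ for some $x\in\A\cap\ker\epsilon$. By (b), $x$ is good. Choose $a\in\A$ as in Lemma~\ref{PI}.

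Let $N$ be large, let $\pi,\sigma$ be a generic pair in dimension $N$, and put $E=\mathrm{Hom}(\sigma,\pi)$. Then $\pi(\A)=\sigma(\A)=M_{kN}(\cc)$, and the spectra of $\pi(x)$ and $\sigma(x)$ are disjoint. By (c), $\rank J_a^E>k^2N^2$. By~\eqref{rank}, $\Theta_\partial(a)\neq0$ for some $\partial:\cc\F\to E$. The $\A$-bimodule $M_k(E)$ is simple, so it is spanned by finitely many elements $b_j\Theta_\partial(a)c_j$ with $b_j,c_j\in\A$. Therefore the map
\[
(\partial_j,Z_j)_j\longmapsto\Bigl((\partial_jx-[Z_j,x])_j,\ \sum_jb_j(\partial_ja-[Z_j,a])c_j\Bigr)
\]
is onto for the bimodule $E$. By (b) it is onto for $\U$ as well.

Hence every element of $M_k(\U)$ has the form $\sum_jb_j\Theta_{\partial_j}(a)c_j$. If $P\in\M$ is invariant, Lemma~\ref{typical} and Theorem~\ref{stable} give $(1-P)M_k(\U)P=0$. So $P=0$ or $P=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Let $\A$ be the algebra generated by $a$ and $b$. By (a), $x=b-\epsilon(b)$ is good. The algebra $\A$ is an infinite dimensional domain. If it satisfied a polynomial identity, Posner's theorem would give it a nonscalar central element. But Cohn~\cite{Co} proved that the centralizer of a nonconstant element of $\cc\langle\langle t_1,\dots,t_n\rangle\rangle$ is commutative. So $\A$ satisfies no polynomial identity.

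By Lemma~\ref{PI} and~\eqref{rank}, some $\Theta_\partial$ is nonzero on $\A$. It is a derivation vanishing at $b$, so $\Theta_\partial(a)\neq0$. By (a) and~\eqref{rank}, the map $\partial\mapsto\Theta_\partial(a)\in\U$ has rank one, so it is onto. For an invariant projection $P\in\LL^\omega$, Theorem~\ref{stable} now gives $(1-P)\otimes P^{\op}=0$. Apply Corollary~\ref{ultra}.
\end{proof}

\section{On transitive algebras generated by normal operators}

By~\cite[Corollary 3.8]{FHR}, a transitive algebra generated by $\M'$ and normal elements of a $II_1$ factor $\M$ is dense. Radjavi and Rosenthal asked whether every transitive algebra generated by normal operators is dense. The following answer is the only theorem of this paper that depends on~\cite{O1}.

\begin{Theorem}
There is a transitive algebra on a separable Hilbert space which is generated by six normal operators and is not strongly dense.
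\end{Theorem}
\begin{proof}
Let $\M$ be the hyperfinite $II_1$ factor on $\H=L^2(\M,\tau)$. By~\cite{O1}, it contains an operator with no nontrivial invariant projection in $\M$. Adding a scalar, we get an invertible such operator, with polar decomposition $T=Uh$.

Let $(e_{ij})$ be the matrix units on $\ell^2(\mathbb Z)$ and $W$ the bilateral shift. Let $D$ be a bounded selfadjoint diagonal operator with distinct eigenvalues. Let $y_1,y_2$ be selfadjoint generators of $\M'$. On $\ell^2(\mathbb Z)\otimes\H$, let $\AA$ be the algebra generated by the normal operators
\[
D\otimes1,\quad 1\otimes y_1,\quad 1\otimes y_2,\quad e_{01}\otimes U+e_{10}\otimes U^*,\quad W\otimes h,\quad W^*\otimes h^{-1}.
\]
An invariant projection commutes with the first four. So it has the form $\bigoplus_jP_j$ with $P_j\in\M$ and $P_0=UP_1U^*$. The last two give $P_j\H=h^jP_0\H$. Hence $TP_0\H=P_0\H$. So $P_0$ is trivial and all $P_j$ equal $P_0$. Thus $\AA$ is transitive.

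The operator $S=\bigoplus_jh^jTh^{-j}$ is closed, densely defined and nonscalar. Since $U(hTh^{-1})U^*=T$, each of the six generators preserves the domain of $S$ and commutes with $S$ there. So $\AA$ is not $2$-fold transitive, and it is not strongly dense.
\end{proof}

\begin{thebibliography}{99}
\bibitem[Ar]{Ar} W.B. Arveson, A density theorem for operator algebras, \emph{Duke Math. J.} {\bf 34} (1967), 635--647.
\bibitem[Co]{Co} P.M. Cohn, Factorization in non-commutative power series rings, \emph{Proc. Cambridge Philos. Soc.} {\bf 58} (1962), 452--464.
\bibitem[C-S]{C-S} A. Connes and D. Shlyakhtenko, $L^2$-homology for von Neumann algebras, \emph{J. Reine Angew. Math.} {\bf 586} (2005), 125--168.
\bibitem[Dy]{Dy} K. Dykema, Hyperinvariant subspaces for some $B$-circular operators, \emph{Math. Ann.} {\bf 333} (2005), 485--523.
\bibitem[El]{El} G. Elek, Infinite dimensional representations of finite dimensional algebras and amenability, \emph{Math. Ann.} {\bf 369} (2017), 397--439.
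\bibitem[F-K]{F-K} T. Fack and H. Kosaki, Generalized $s$-numbers of $\tau$-measurable operators, \emph{Pacific J. Math.} {\bf 123} (1986), 269--300.
\bibitem[F-H]{F-H} J. Fang and D. Hadwin, A note on the invariant subspace problem relative to a type $II_1$ factor, arXiv:0808.0049.
\bibitem[FHR]{FHR} J. Fang, D. Hadwin and M. Ravichandran, On transitive algebras containing a standard finite von Neumann subalgebra, arXiv:math/0611290.
\bibitem[H-S]{H-S} U. Haagerup and H. Schultz, Invariant subspaces for operators in a general $II_1$-factor, \emph{Publ. Math. IH\'ES} {\bf 109} (2009), 19--111.
\bibitem[HMU]{HMU} F. Hiai, T. Miyamoto and Y. Ueda, Orbital approach to microstate free entropy, \emph{Internat. J. Math.} {\bf 20} (2009), 227--273.
\bibitem[Ja]{Ja} A. Jaikin-Zapirain, The universality of Hughes-free division rings, \emph{Selecta Math.} {\bf 27} (2021), no. 74.
\bibitem[J-L]{J-L} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, The strong Atiyah and L\"uck approximation conjectures for one-relator groups, \emph{Math. Ann.} {\bf 376} (2020), 1741--1793.
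\bibitem[Ju]{Ju} K. Jung, The rank theorem and $L^2$-invariants in free entropy: global upper bounds, arXiv:1602.04726.
\bibitem[Ka]{Ka} R.V. Kadison, On the orthogonalization of operator representations, \emph{Amer. J. Math.} {\bf 77} (1955), 600--620.
\bibitem[Li]{Li} P.A. Linnell, Division rings and group von Neumann algebras, \emph{Forum Math.} {\bf 5} (1993), 561--576.
\bibitem[Lu]{Lu} W. L\"uck, ``$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory'', Springer, 2002.
\bibitem[O1]{O1} OpenAI, Invariant-projection counterexamples for every irrational rotation, preprint, September 2026, github.com/openai/math.
\bibitem[O2]{O2} OpenAI, Backward intertwiners and a transitive commutant, preprint, September 2026, github.com/openai/math.
\bibitem[R-R]{R-R} H. Radjavi and P. Rosenthal, ``Invariant Subspaces'', Springer, 1973.
\bibitem[Ro]{Ro} L.H. Rowen, ``Polynomial Identities in Ring Theory'', Academic Press, 1980.
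\bibitem[Sa]{Sa} R. Sauer, Power series over the group ring of a free group and applications to Novikov--Shubin invariants, in ``High-Dimensional Manifold Topology'', World Scientific, 2003, 449--468.
\bibitem[Sz]{Sz} S.J. Szarek, Metric entropy of homogeneous spaces, \emph{Banach Center Publ.} {\bf 43} (1998), 395--410.
\bibitem[Vo]{Vo} D.V. Voiculescu, A strengthened asymptotic freeness result for random matrices with applications to free entropy, \emph{Internat. Math. Res. Notices} (1998), 41--63.
\bibitem[VDN]{VDN} D.V. Voiculescu, K. Dykema and A. Nica, ``Free Random Variables'', CRM Monograph Series 1, AMS, 1992.
\bibitem[Ze]{Ze} W. \.Zelazko, On the locally bounded and $m$-convex topological algebras, \emph{Studia Math.} {\bf 19} (1960), 333--356.
\end{thebibliography}
\end{document}
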